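\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\let\phi\varphi
\let\eps\varepsilon
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dt}{\partial_t}
\newcommand{\muH}{\mu_{\mathcal H}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}\quad}
\begin{document}

\title{A short proof of the sliding mode property\\ for a phase field model of tumor growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a viscous Cahn--Hilliard system for a tumor phase, coupled with a nutrient equation and controlled by a sign feedback in the chemical potential. Colli, Gilardi, Marinoschi and Rocca proved that a large gain brings the phase onto its target in finite time, if the domain is small compared with the viscosity. We derive their theorem from one energy inequality and the embedding $H^1\subset L^4$. The argument uses no estimate of the chemical potential and no comparison principle, and it shows that the smallness condition can be dropped. A short proof of well-posedness is included.

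\medskip\noindent{\bf Key words:} sliding mode control, viscous Cahn--Hilliard system, tumor growth, energy method, finite time extinction.

\medskip\noindent{\bf AMS (MOS) Subject Classification:} 35K25, 35K61, 93B52, 92C50.
\end{abstract}

\section{Introduction}

A sliding mode control (SMC) is a discontinuous feedback designed to bring a system onto a chosen manifold in finite time and to hold it there. Colli, Gilardi, Marinoschi and Rocca \cite{CGMR} applied such a feedback to a variant of the tumor growth model of \cite{GLSS}. Their system, posed in $Q:=\Omega\times(0,T)$ with $\Omega\subset\R^3$, is
\begin{align}
&\dt\phi-\Delta\mu=(\gamma_1\sigma-\gamma_2)p(\phi),\label{I1}\\
&\mu\in\tau\dt\phi-\Delta\phi+F'(\phi)+\rho\sign(\phi-\phi^*),\label{I2}\\
&\dt\sigma-\Delta\sigma=-\gamma_3\sigma p(\phi)+\gamma_4(\sigma_s-\sigma)+g.\label{I3}
\end{align}
The tumor phase $\phi$ and the nutrient $\sigma$ satisfy no-flux conditions, and the chemical potential $\mu$ has prescribed boundary values. The potential $F$ may be of quartic, logarithmic or double obstacle type, $\tau>0$ is the viscosity, and $\rho>0$ is the gain of the control. The main theorem of \cite{CGMR} says that, for large $\rho$, the phase equals the target $\phi^*$ from some time $T^*<T$ on, provided that
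\begin{equation}\label{small}
2C_{sh}|\Omega|^{2/3}<\tau,
\end{equation}
where $C_{sh}$ is an embedding constant. Our purpose is to give a simpler proof, which moreover does not need \eqref{small}.

Let us recall the earlier work. In \cite{CGMR}, relation \eqref{I2} is treated as a second order equation with source $\mu$, and $\phi-\phi^*$ is compared with the solution of an ordinary differential inclusion. The gain must then dominate $\|\mu\|_\infty$. A chain of estimates, one of them on the equation differentiated in time, bounds this norm by an affine function of $\rho$, and \eqref{small} makes the slope less than one. The method goes back to \cite{BCGMR}, on the Caginalp system, where the pointwise feedback is likewise subject to a restriction on $\Omega$, while feedbacks that are nonlocal in space are not. The later paper \cite{CGM} allows moving targets for the viscous Cahn--Hilliard system and still requires a small domain. For SMC of a related tumor model, see \cite{Colt}.

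We rely instead on the energy method for finite time extinction, in which diffusion and absorption are combined by interpolation to produce a sublinear differential inequality. This method is classical; see Antontsev, D\'iaz and Shmarev \cite{ADS}. Carles and Gallo \cite{CG} used it for damped Schr\"odinger equations. The version closest to ours is that of B\'egout and D\'iaz \cite{BD}, who treat a Ginzburg--Landau equation with a sign nonlinearity and a bounded source.

Our contribution is the observation that this method applies to \eqref{I1}--\eqref{I3} and removes the need to estimate $\mu$. If $\D$ is the inverse of the Dirichlet Laplacian, then $\mu$ is the sum of $-\D\dt\phi$ and of a function bounded independently of $\rho$. When tested by $\phi-\phi^*$, the term $\D\dt\phi$ is an exact time derivative, so it just becomes part of the energy. The elimination of $\mu$ and the corresponding inner product already appear in \cite{CGMR}, where they serve for well-posedness.

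Section~\ref{S2} contains the assumptions and the statements. In Section~\ref{S3} we prove well-posedness, so that no result of \cite{CGMR} is assumed. There we borrow from \cite{CGMR} the truncation of the nutrient and the pattern of the a priori estimates, but we use the standard theory of \cite{Brezis} without regularizing the evolution problem. The sliding mode theorem is proved in Section~\ref{S4}. Except for the existence of a solution, that proof needs only the first step of Section~\ref{S3}.

\section{Statement of the problem and results}\label{S2}

Let $\Omega\subset\R^3$ be a bounded connected open set with smooth boundary $\Gamma$ and volume $|\Omega|$, and let $0<T<\infty$. We put
\begin{gather*}
H:=L^2(\Omega),\qquad V:=H^1(\Omega),\\
W:=\{v\in H^2(\Omega):\partial_nv=0\},\qquad W_0:=H^2(\Omega)\cap H^1_0(\Omega).
\end{gather*}
The inner product and the norm of $H$ are $(\cdot,\cdot)$ and $\|\cdot\|$, the $L^q$ norms are $\|\cdot\|_q$, and $\|v\|_V^2:=\|v\|^2+\|\nabla v\|^2$. We fix any constant $C_{sh}$ such that
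\begin{equation}\label{emb}
\|v\|_\infty\le C_{sh}|\Omega|^{1/6}\|\Delta v\|\quad\text{for all }v\in W_0.
\end{equation}

The hypotheses on the structure and on the data are those of \cite{CGMR}:
\begin{align}
&\gamma_1,\gamma_2,\gamma_3\ge0,\qquad\gamma_4,\tau>0,\qquad\sigma_s\in\R;\label{h1}\\
&\beta=\partial\widehat\beta,\ \text{ with $\widehat\beta:\R\to[0,+\infty]$ convex and l.s.c., and $\widehat\beta(0)=0$};\\
&\pi:\R\to\R\ \text{ is Lipschitz, with constant }L_\pi;\\
&p:\R\to[0,+\infty)\ \text{ is bounded and Lipschitz};\\
&g\in L^\infty(Q),\qquad\mu_\Gamma\in H^1(0,T;L^2(\Gamma))\cap L^\infty(0,T;H^{3/2}(\Gamma));\\
&\phi^*\in W,\qquad\inf D(\beta)<\inf\phi^*\le\sup\phi^*<\sup D(\beta);\label{hstar}\\
&\phi_0\in W,\qquad\beta^\circ(\phi_0)\in H,\qquad\sigma_0\in V\cap L^\infty(\Omega).\label{h2}
\end{align}
Here $\beta+\pi$ plays the role of $F'$, and $\beta^\circ(r)$ is the element of least modulus of $\beta(r)$. The graph $\sign$ is the subdifferential of the absolute value. Since $\beta$ is bounded on compact subsets of the interior of $D(\beta)$, \eqref{hstar} gives $\xi^*:=\beta^\circ(\phi^*)\in L^\infty(\Omega)$.

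Let $\muH(t)$ be the harmonic extension of $\mu_\Gamma(t)$. Harmonic extension is continuous from $L^2(\Gamma)$ to $H$ and obeys the maximum principle, and $H^{3/2}(\Gamma)\subset L^\infty(\Gamma)$. Hence
\begin{equation}\label{muH}
\muH\in H^1(0,T;H),\qquad\|\muH\|_\infty\le\|\mu_\Gamma\|_\infty<\infty.
\end{equation}
From now on $\mu$ denotes the chemical potential minus $\muH$. A \emph{solution} is a quintuplet $(\phi,\mu,\sigma,\xi,\zeta)$ with
\begin{align}
&\phi\in W^{1,\infty}(0,T;H)\cap H^1(0,T;V)\cap L^\infty(0,T;W),\label{r1}\\
&\sigma\in H^1(0,T;H)\cap L^\infty(0,T;V)\cap L^2(0,T;W),\label{r2}\\
&\mu\in L^\infty(0,T;W_0),\qquad\xi,\zeta\in L^\infty(0,T;H),\label{r3}
\end{align}
such that $\phi(0)=\phi_0$, $\sigma(0)=\sigma_0$ and, a.e.\ in $Q$,
\begin{align}
&\dt\phi-\Delta\mu=S:=(\gamma_1\sigma-\gamma_2)p(\phi),\label{e1}\\
&\mu=\tau\dt\phi-\Delta\phi+\xi+\pi(\phi)+\rho\zeta-\muH,\label{e2}\\
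&\dt\sigma-\Delta\sigma=-\gamma_3\sigma p(\phi)+\gamma_4(\sigma_s-\sigma)+g,\label{e3}\\
&\xi\in\beta(\phi),\qquad\zeta\in\sign(\phi-\phi^*).\label{e4}
\end{align}
The first statement contains the well-posedness theorem of \cite{CGMR}.

\begin{theorem}\label{WP}
Let \eqref{h1}--\eqref{h2} hold and let $\rho>0$. Then a solution exists, and $\phi$, $\mu$ and $\sigma$ are unique. Moreover,
\begin{align}
&\|\sigma\|_\infty\le\sigma^*:=\max\{\|\sigma_s+g/\gamma_4\|_\infty,\|\sigma_0\|_\infty\},\label{max}\\
&\|\mu\|_\infty\le\frac{2C_{sh}|\Omega|^{2/3}}{\tau}\,\rho+\widehat C,\label{mub}
\end{align}
with a constant $\widehat C$ determined by $\Omega$, $T$, the structure and the data, and independent of $\rho$.
\end{theorem}

The second is the main theorem of \cite{CGMR}, freed from condition \eqref{small}. Its proof makes no use of \eqref{mub}.

\begin{theorem}\label{SM}
Let \eqref{h1}--\eqref{h2} hold and let $\Delta\phi^*\in L^\infty(\Omega)$. There is $\rho^*>0$, determined by $\Omega$, $T$, the structure and the data, with the following property. For each $\rho>\rho^*$ there is $T^*\in[0,T)$ such that every solution satisfies
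\begin{equation}\label{slide}
\phi(t)=\phi^*\quad\text{a.e.\ in $\Omega$, for all }t\in[T^*,T].
\end{equation}
In particular, by Theorem~\ref{WP}, a solution satisfying \eqref{slide} exists.
\end{theorem}

\begin{remark}
Explicit values of $\rho^*$ and $T^*$ are given in \eqref{values}. That value of $T^*$ is $O(\rho^{-1/2})$ as $\rho\to\infty$, whereas the value computed under \eqref{small} in the remark following the main theorem of \cite{CGMR} is $O(\rho^{-1})$. The rate is not part of the theorem. As a complement, Proposition~\ref{rate} recovers it on every domain.
\end{remark}

We close the section with our tools. For $v\in H$, let $\D v\in W_0$ solve $-\Delta\D v=v$. The operator $\D$ is bounded, symmetric and nonnegative in $H$. We set $Bv:=\tau v+\D v$ and $\|v\|_B^2:=(Bv,v)$. Then $B$ is an isomorphism of $H$ and, if $\Lambda$ is its norm,
\begin{equation}\label{equiv}
\tau\|v\|^2\le\|v\|_B^2\le\Lambda\|v\|^2\quad\text{for all }v\in H.
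\end{equation}
If $C_S$ is the norm of the embedding $V\subset L^4(\Omega)$, H\"older's inequality gives
\begin{equation}\label{interp}
\|v\|^3\le\|v\|_1\|v\|_4^2\le C_S^2\,\|v\|_1\|v\|_V^2\quad\text{for all }v\in V.
\end{equation}

For well-posedness only, we use two textbook facts. Let $X$ be a Hilbert space and let $\Phi:X\to[0,+\infty]$ be convex, proper and l.s.c.
\begin{itemize}
\item[(A)] If $\mathcal F:X\to X$ is Lipschitz, $k\in L^2(0,T;X)$ and $\Phi(u_0)<\infty$, then exactly one $u\in H^1(0,T;X)$ satisfies $u(0)=u_0$ and $u'+\partial\Phi(u)\ni\mathcal F(u)+k$ a.e.\ in $(0,T)$ \cite[Thm.~3.6 and Prop.~3.12]{Brezis}.
\item[(B)] If $u\in H^1(0,T;X)$, $w\in L^2(0,T;X)$ and $w\in\partial\Phi(u)$ a.e., then $\Phi(u)$ is absolutely continuous on $[0,T]$, with derivative $(w,u')_X$ \cite[Lemme~3.3]{Brezis}.
\end{itemize}
The letter $c$ denotes constants that may depend on $\Omega$, $T$, the structure and the data, but never on $\rho$.

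\section{Well-posedness}\label{S3}

In this section we prove Theorem~\ref{WP}.

\step{Two properties of every solution}
By \eqref{e1} we have $\mu=\D(S-\dt\phi)$, so \eqref{e2} becomes
\begin{equation}\label{nomu}
B\dt\phi-\Delta\phi+\xi+\rho\zeta=\muH+\D S-\pi(\phi).
\end{equation}
Next, \eqref{e3} has the form
\begin{equation}\label{sigq}
\dt\sigma-\Delta\sigma+q=\gamma_4(\sigma_s+g/\gamma_4-\sigma),\quad\text{with $q\in L^2(Q)$ and $q\sigma\ge0$}.
\end{equation}
Let $P$ be the projection of $\R$ onto $[-\sigma^*,\sigma^*]$, and test \eqref{sigq} by $v:=\sigma-P(\sigma)$. Where $v\ne0$, we have $|\sigma|>\sigma^*$ and $v$ has the sign of $\sigma$. Thus $qv\ge0$, and the product of $v$ with the right-hand side is nonpositive. Since $\nabla\sigma\cdot\nabla v=|\nabla v|^2$, we get $\frac{d}{dt}\|v\|^2\le0$. As $v(0)=0$, this proves \eqref{max}.

\step{The abstract problem and partial uniqueness}
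Define a convex, proper and l.s.c.\ functional on $H$ by
\[
J(v):=\int_\Omega\Bigl(\frac12|\nabla v|^2+\widehat\beta(v)+\rho|v-\phi^*|\Bigr)\ \text{ if }v\in V,\qquad J(v):=+\infty\ \text{ otherwise}.
\]
Since $\widehat\beta(\phi_0)\le\beta^\circ(\phi_0)\phi_0$, we have $J(\phi_0)\le c(1+\rho)$. The following description of $\partial J$ is classical (cf.\ \cite{Brezis71}), and we recall the argument.

\begin{lemma}\label{sub}
We have $w\in\partial J(v)$ if and only if $v\in W$ and $w=-\Delta v+\xi+\rho\zeta$ for some $\xi,\zeta\in H$ with $\xi\in\beta(v)$ and $\zeta\in\sign(v-\phi^*)$ a.e. In this case $\|v\|_W\le c(\|v\|+\|w\|+\rho)$.
\end{lemma}

\begin{proof}
Sufficiency follows by integration by parts. The term $\rho\|v-\phi^*\|_1$ is continuous on $H$, so the sum rule for subdifferentials reduces the rest to the case $\rho=0$. Let $\beta_\eps$ be the Yosida approximation of $\beta$, and let $v_\eps\in W$ solve the coercive monotone equation $v_\eps-\Delta v_\eps+\beta_\eps(v_\eps)=v+w$. As $\beta_\eps$ is nondecreasing and vanishes at $0$, testing by $v_\eps-\Delta v_\eps$ gives $\|v_\eps-\Delta v_\eps\|\le\|v+w\|$. Hence $\|v_\eps\|_W+\|\beta_\eps(v_\eps)\|\le c\|v+w\|$. Along a subsequence, $v_\eps\to\bar v$ weakly in $W$ and strongly in $H$, and $\beta_\eps(v_\eps)\to\xi$ weakly in $H$. By maximal monotonicity $\xi\in\beta(\bar v)$. Thus $v+w=\bar v-\Delta\bar v+\xi\in\bar v+\partial J(\bar v)$, and the monotonicity of $\partial J$ forces $\bar v=v$.
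\end{proof}

Consider the system
\begin{align}
&B\dt\phi+\partial J(\phi)\ni f:=\muH+\D\bigl((\gamma_1P(\sigma)-\gamma_2)p(\phi)\bigr)-\pi(\phi),\label{a1}\\
&\dt\sigma-\Delta\sigma=-\gamma_3P(\sigma)p(\phi)+\gamma_4(\sigma_s-\sigma)+g,\label{a2}
\end{align}
with $\partial_n\sigma=0$ and initial value $(\phi_0,\sigma_0)$. Give $X:=H\times H$ the Hilbert norm $(\|v\|_B^2+\|z\|^2)^{1/2}$, and let $\Phi(v,z):=J(v)+\frac12\|\nabla z\|^2$, with value $+\infty$ if $z\notin V$. The elements of $\partial\Phi(v,z)$ are the pairs $(B^{-1}w,-\Delta z)$, where $w\in\partial J(v)$ and $z$ must belong to $W$. The function $(r,s)\mapsto P(s)p(r)$ is Lipschitz, both factors being bounded and Lipschitz. So, once $B^{-1}$ is applied to \eqref{a1}, the system is of the type in (A). It has exactly one solution $(\phi,\sigma)\in H^1(0,T;X)$.

By \eqref{nomu}, \eqref{max} and Lemma~\ref{sub}, the components $\phi$ and $\sigma$ of any solution of the original problem solve \eqref{a1}--\eqref{a2}. They are therefore unique, and so is $\mu=\D(S-\dt\phi)$. To prove existence, we let $(\phi,\sigma)$ be the solution of \eqref{a1}--\eqref{a2} and check its regularity.

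\step{First a priori estimate}
Equation \eqref{a2} gives $\sigma\in L^2(0,T;W)$ and has the form \eqref{sigq}. Hence \eqref{max} holds, $P(\sigma)=\sigma$, and \eqref{e3} is satisfied. Its right-hand side is bounded by $c$, so the linear theory of the heat equation gives \eqref{r2} and $\|\dt\sigma\|_{L^2(Q)}\le c$. Testing \eqref{a1} by $\dt\phi$ and using (B), $J\ge0$ and Young's inequality, we find
\[
\frac\tau2\int_0^t\|\dt\phi\|^2\le J(\phi_0)+\frac1{2\tau}\int_0^t\|f\|^2.
\]
Here $\|f(s)\|^2\le c(1+\|\phi(s)\|^2)\le c+c\int_0^s\|\dt\phi\|^2$, so Gronwall's lemma bounds $\|\dt\phi\|_{L^2(Q)}^2$ by $c(1+\rho)$. Moreover, $f-\muH$ is the image of $(\phi,\sigma)$ under a Lipschitz map from $X$ to $H$ that does not depend on $\rho$. Therefore $f\in H^1(0,T;H)$, $\|f(0)\|\le c$ and
\begin{equation}\label{first}
\|\dt\phi\|_{L^2(Q)}+\|\dt f\|_{L^2(Q)}\le c(1+\rho^{1/2}).
\end{equation}

\step{Second a priori estimate}
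Choose a measurable $\zeta_0\in\sign(\phi_0-\phi^*)$ and put $w_0:=-\Delta\phi_0+\beta^\circ(\phi_0)+\rho\zeta_0\in\partial J(\phi_0)$. If we set $\phi:=\phi_0$ and $f:=w_0$ for $t<0$, the inclusion $B\dt\phi+\partial J(\phi)\ni f$ holds for negative times too. For $h>0$ write $\delta_hv(t):=v(t)-v(t-h)$. Then $\int_0^T\|\delta_hf\|\le hR$, where $R$ is the total variation of the extended $f$. By \eqref{first} and Young's inequality,
\[
R=\|f(0)-w_0\|+\int_0^T\|\dt f\|\le|\Omega|^{1/2}\rho+c(1+\rho^{1/2})\le2|\Omega|^{1/2}\rho+c.
\]
We subtract the inclusions at $t$ and $t-h$ and test by $\delta_h\phi$. Lemma~\ref{sub} and the monotonicity of $\beta$ and $\sign$ give
\begin{equation}\label{dq}
\frac12\frac{d}{dt}\|\delta_h\phi\|_B^2+\|\nabla\delta_h\phi\|^2\le\|\delta_hf\|\,\|\delta_h\phi\|.
\end{equation}
By \eqref{equiv}, it follows that
\begin{equation}\label{dq2}
\|\delta_h\phi(t)\|_B\le\|\delta_h\phi(s)\|_B+\tau^{-1/2}\int_s^t\|\delta_hf\|\quad\text{for }0\le s\le t\le T.
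\end{equation}
Since $\delta_h\phi(0)=0$, we get $\|\delta_h\phi(t)\|\le hR/\tau$, and then $\int_0^T\|\nabla\delta_h\phi\|^2\le h^2R^2/\tau$ from \eqref{dq}. Dividing by $h$ and $h^2$ respectively and letting $h\to0$, we obtain
\begin{equation}\label{second}
\|\dt\phi\|_{L^\infty(0,T;H)}\le\frac{2|\Omega|^{1/2}}{\tau}\,\rho+c,\qquad\dt\phi\in L^2(0,T;V).
\end{equation}

\step{Conclusion}
Now $f-B\dt\phi\in L^\infty(0,T;H)$, so Lemma~\ref{sub} gives $\phi\in L^\infty(0,T;W)$, and \eqref{r1} holds. The function $\eta:=f-B\dt\phi+\Delta\phi\in L^\infty(0,T;H)$ satisfies $\eta\in\beta(\phi)+\rho\sign(\phi-\phi^*)$ a.e.\ in $Q$. We split it measurably as $\xi+\rho\zeta$, subject to \eqref{e4}. Where $\phi\ne\phi^*$ the value of $\zeta$ is prescribed, and elsewhere we take for $\xi$ the point of the closed interval $\beta(\phi^*)$ nearest to $\eta$. With $\mu:=\D(S-\dt\phi)$, conditions \eqref{r3}--\eqref{e4} are all satisfied. Finally, \eqref{mub} follows from \eqref{emb}, \eqref{second} and $|S|\le c$.\qed

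\section{Existence of sliding modes}\label{S4}

We prove Theorem~\ref{SM}. Take any solution and put $\chi:=\phi-\phi^*$. By \eqref{nomu},
\begin{equation}\label{chi}
B\dt\chi-\Delta\chi+(\xi-\xi^*)+\rho\zeta=G+\pi(\phi^*)-\pi(\phi),
\end{equation}
where $G:=\muH+\D S+\Delta\phi^*-\xi^*-\pi(\phi^*)$. From \eqref{muH}, \eqref{emb} and \eqref{max} we get a bound that does not depend on $\rho$:
\[
\|G\|_\infty\le K:=\|\mu_\Gamma\|_\infty+C_{sh}|\Omega|^{2/3}(\gamma_1\sigma^*+\gamma_2)\sup p+\|\Delta\phi^*-\xi^*-\pi(\phi^*)\|_\infty.
\]

Let $\rho>K$ and $E:=\|\chi\|_B^2$. We test \eqref{chi} by $\chi$ and add $\|\chi\|^2$ to both sides. Since $\partial_n\chi=0$, $(\xi-\xi^*)\chi\ge0$ and $\zeta\chi=|\chi|$, we obtain
\begin{equation}\label{energy}
\frac12E'+\|\chi\|_V^2+(\rho-K)\|\chi\|_1\le(1+L_\pi)\|\chi\|^2\quad\text{a.e.\ in }(0,T).
\end{equation}
The inequality $x+y\ge2\sqrt{xy}$ and \eqref{interp} give
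\[
\|\chi\|_V^2+(\rho-K)\|\chi\|_1\ge2C_S^{-1}\sqrt{\rho-K}\;\|\chi\|^{3/2}.
\]
Hence, by \eqref{equiv},
\begin{equation}\label{ode}
E'+4bE^{3/4}\le4aE,\qquad\text{where}\quad a:=\frac{1+L_\pi}{2\tau},\quad b:=\frac{\sqrt{\rho-K}}{C_S\Lambda^{3/4}}.
\end{equation}

Suppose that $E(t)>0$ for some $t\in[0,T]$. By \eqref{ode}, the absolutely continuous function $e^{-4as}E(s)$ is nonincreasing, so $E>0$ on $[0,t]$. On this interval \eqref{ode} reads $\frac{d}{ds}\bigl(e^{-as}E(s)^{1/4}\bigr)\le-be^{-as}$. Integration gives $0<E(0)^{1/4}-\frac ba(1-e^{-at})$, that is,
\begin{equation}\label{last}
1-e^{-at}<\frac{N}{\sqrt{\rho-K}},\qquad\text{where}\quad N:=aC_S\Lambda^{3/4}\|\phi_0-\phi^*\|_B^{1/2}.
\end{equation}
We therefore choose a positive $\rho^*$ and, for $\rho>\rho^*$, a time $T^*$ as follows:
\begin{equation}\label{values}
\rho^*\ge K+\Bigl(\frac{N}{1-e^{-aT}}\Bigr)^2,\qquad T^*:=-\frac1a\ln\Bigl(1-\frac{N}{\sqrt{\rho-K}}\Bigr).
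\end{equation}
Then $T^*\in[0,T)$, and \eqref{last} says that $t<T^*$. So $E$ vanishes on $[T^*,T]$, and Theorem~\ref{SM} is proved.\qed

\begin{remark}
The hypothesis $\Delta\phi^*\in L^\infty(\Omega)$ is necessary. If \eqref{slide} holds with $T^*<T$, then \eqref{e2} gives $\Delta\phi^*=\xi+\pi(\phi^*)+\rho\zeta-\mu-\muH$ for a.a.\ $t>T^*$, with $\xi\in\beta(\phi^*)$, and every term on the right is bounded.
\end{remark}

\step{A complement on the reaching time}
What follows is not needed for either theorem. It combines the comparison idea of \cite{BCGMR,CGMR} with a time average of \eqref{dq2}.

\begin{proposition}\label{rate}
Under the hypotheses of Theorem~\ref{SM}, there is $s_0>0$, independent of $\rho$, such that \eqref{slide} holds with $T^*=s_0/\rho$ for all sufficiently large $\rho$.
\end{proposition}

\begin{proof}
Let $\rho\ge1$. Dividing \eqref{dq2} by $h<s$, letting $h\to0$ and using \eqref{first}, we get $\|\dt\phi(t)\|_B\le\|\dt\phi(s)\|_B+c\rho^{1/2}$ for a.a.\ $0<s<t<T$. Averaging over $s\in(0,t)$ and using \eqref{first} again gives $\|\dt\phi(t)\|\le c\sqrt{\rho/t}$. By \eqref{emb}, there is $C_1>0$, independent of $\rho$, such that $\|(G-\D\dt\chi)(t)\|_\infty\le C_1\sqrt{\rho/t}$ for a.a.\ $t$. Set
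\[
\omega(s):=\Bigl(\|\chi(0)\|_\infty+\frac{4C_1\sqrt s-s}{2\tau}\Bigr)^+,\qquad w(t):=\omega(\rho t).
\]
For some $s_0\ge16C_1^2$, the function $\omega$ is positive on $(0,s_0)$ and zero on $[s_0,\infty)$. On both corresponding time intervals, $\tau w'(t)\ge C_1\sqrt{\rho/t}-\rho/2$. Let $z:=(|\chi|-w)^+\in W^{1,1}(0,T;H)$. We move $\D\dt\chi$ to the right-hand side of \eqref{chi} and test by $\zeta z=(\chi-w)^+-(\chi+w)^-$. The terms $-\Delta\chi$ and $\xi-\xi^*$ give nonnegative contributions, so
\[
\frac\tau2\frac{d}{dt}\|z\|^2\le\int_\Omega\Bigl(C_1\sqrt{\rho/t}+L_\pi(z+w)-\rho-\tau w'\Bigr)z\le L_\pi\|z\|^2
\]
whenever $\rho\ge2L_\pi\max\omega$. As $z(0)=0$, Gronwall's lemma gives $|\chi|\le w$. This is the claim if also $\rho>s_0/T$.
\end{proof}

\end{document}
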